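\documentclass[11pt,leqno]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\G}{\mathcal G}
\newcommand{\g}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title{Measurable entire functions on complex Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\E(G)$ be the space of holomorphic functions on a connected complex Lie group $G$, with the translation action $T_hf(g)=f(gh)$. Gl\"ucksam and Weiss proved in \cite{GW} that every free probability preserving action of $\C^d$ maps equivariantly to the functions in $\E(\C^d)$ that have a dense orbit. We show that the map can be chosen so that almost every image has a dense orbit, and is even frequently hypercyclic, under all the individual translations $T_a$, $a\ne0$, at once. We then determine the groups and the actions for which these two statements hold. When $\E(G)$ separates points, the first holds exactly for the free actions of simply connected solvable groups, and the second exactly for the free actions of simply connected nilpotent groups. We also identify, up to isomorphism, all ergodic invariant measures on $\E(G)$.
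\end{abstract}

\section*{Introduction}

A connected complex Lie group $G$ acts on its space $\E(G)$ of holomorphic functions by $T_hf(g)=f(gh)$. We call these functions entire, and give $\E(G)$ the topology of locally uniform convergence. For $G=\C$, Birkhoff \cite{Bi} found a dense orbit, and Weiss \cite{W} showed that every free probability preserving action has an equivariant map $x\mapsto F_x$ to the non-constant entire functions. Gl\"ucksam and Weiss \cite{GW}, answering a question of Dinh and Sibony \cite{DS}, proved that for every free action of $\C^d$ one can make the orbit of almost every $F_x$ dense. Duckworth and Slutsky \cite{DuS} then constructed, for the same actions, an equivariant map to $\E(\C^d)$ which is injective. Growth is studied in \cite{BGLS,Gl}, Borel versions in \cite{SSW}, and the analogue on the disk in \cite{IK}.

In this paper we first strengthen the conclusion of \cite{GW}. A function $f$ is \emph{hypercyclic} for $T_g$ if the sequence $(T_g^jf)_{j\ge0}$ is dense. It is \emph{frequently hypercyclic} if this sequence visits every non-empty open set along a set of times of positive lower density. We prove that for every free action of $\C^d$ there is an injective equivariant map such that almost every $F_x$ is frequently hypercyclic for \emph{all} $T_a$, $a\in\C^d\setminus\{0\}$. The exceptional null set does not depend on $a$. For $d=1$, individual functions that are hypercyclic for all translations go back to Costakis and Sambarino \cite{CS}, and frequently hypercyclic ones to Bayart \cite{Ba}. In several variables, the Runge property used in \cite{Ba} is established there for translations by real vectors only.

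We then drop both hypotheses of \cite{GW}, that the group is $\C^d$ and that the action is free. Let $G\neq\{e\}$ be a connected complex Lie group whose points are separated by $\E(G)$, and take any probability preserving action of $G$. Our main result, Theorem \ref{thm:main}, is the following.
\begin{enumerate}[label=(\Alph*)]
\item There is an equivariant map such that almost every $F_x$ has a dense orbit if and only if the action is free and $G$ is simply connected and \emph{solvable}. One can then arrange that for each $g\ne e$, almost every $F_x$ is frequently hypercyclic for $T_g$.
\item There is an equivariant map such that almost every $F_x$ is hypercyclic for all $T_g$, $g\neq e$, if and only if the action is free and $G$ is simply connected and \emph{nilpotent}. One can then arrange that almost every $F_x$ is frequently hypercyclic for all $T_g$, $g\ne e$.
\end{enumerate}
In both cases the map can also be made injective.

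As in \cite{W,GW}, the function is a limit of functions that are holomorphic on larger and larger tiles. The idea of discarding a small part of each tile in order to gain polynomial convexity is from \cite{GW}. There the cuts are flat, and a progression $(g^jx)_j$ can travel inside a flat cut. For (B) we cut along curved algebraic hypersurfaces, which every progression leaves quickly. A random choice then places copies of the functions to be approximated where all progressions meet them. The necessity in (A) comes from a rigidity theorem for the stabilizer of a random entire function.

Sections 1 and 2 describe the tilings and the limiting procedure. Section 3 treats nilpotent groups, including $\C^d$, and Section 4 treats solvable groups. The last section deals with arbitrary groups and actions, and completes the proof of the main theorem.

\section{Tilings and Runge sets}

\subsection{Definitions and Notation}

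By an action we mean a Borel action on a standard Borel space $X$ that preserves a probability measure $\mu$. It is \textbf{free} if almost every point has a trivial stabilizer.

\begin{defn}
For a Borel function $F:X\to\C$ put $F_x(g)=F(gx)$, so that $F_{hx}=T_hF_x$. We call $F$ \textbf{measurably entire} if $F_x\in\E(G)$ for almost every $x$. Such a function is \textbf{dense} if almost every $F_x$ has a dense $G$-orbit, and \textbf{separating} if $x\mapsto F_x$ is injective on a set of full measure.
\end{defn}

Until the end of Section 4, $G$ is simply connected and solvable, of complex dimension $d\ge1$, and the action is free. After removing an invariant null set, all stabilizers are trivial. We regard $X$ as a Borel subset of $[0,1]$. In particular every non-empty finite subset of $X$ has a first point.

There are a holomorphic homomorphism $\chi$ of $G$ onto $\C$ and a holomorphic one-parameter subgroup $(a_t)_{t\in\C}$ with $\chi(a_t)=t$. Thus $G$ is biholomorphic to $\C\times\ker\chi$, and $\ker\chi$ is again simply connected and solvable. By induction, $G$ is biholomorphic to $\C^d$, and $g^j\to\infty$ for every $g\ne e$.

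Fix a right-invariant Riemannian metric on $G$, and let $|g|$ be the distance from $g$ to $e$. The balls $B_r=\{|g|\le r\}$ are compact and connected. We write
$$\|f\|_r=\max_{B_r}|f|,\qquad \G_n=\{g:\ 1/n\le|g|\le n\},\qquad \dist(x,gx)=|g|.$$
Points in different orbits are at infinite distance.

An \textbf{$r$-net} is a Borel set $\Lambda\subset X$ that meets every ball $B_rx$ and whose distinct points are more than $r$ apart. Nets exist for every $r>0$; see \cite{K1} and \cite[Section 2]{Sl}. A ball of radius $R$ contains at most $\vol(B_{R+r/2})/\vol(B_{r/2})$ points of an $r$-net. Borel graphs of bounded degree have finite Borel colourings \cite{KST}. Hence, for any $R$, a net has a finite Borel colouring in which distinct points at distance at most $R$ get different colours; we call this an \textbf{$R$-colouring}. By the Lusin--Novikov theorem \cite[18.10]{K2}, the set $K\Lambda$ is Borel for compact $K\subset G$, and quantifying over the nearby points of a net preserves Borel measurability.

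A \textbf{tiling} is a Borel map $c$ from $X$ to a net $\Lambda$ such that $\dist(x,c(x))$ is bounded. Its fibres are the \textbf{tiles}, and $c(x)$ is the \textbf{centre} of the tile of $x$. Define $\kappa(x)\in G$ by $x=\kappa(x)c(x)$. A map $\Phi:X\to\E(G)$ is \textbf{piecewise entire} over $c$ if
$$\Phi(x)=T_{\kappa(x)}\phi(c(x))$$
for some Borel $\phi:\Lambda\to\E(G)$. Then $\Phi(gx)=T_g\Phi(x)$ whenever $x$ and $gx$ share a tile.

\subsection{On Runge Sets}

Let $\widehat K$ be the polynomial hull of a compact set $K\subset\C^d$. An open set $U$, not necessarily connected, is \textbf{Runge} if $\widehat K\subset U$ for every compact $K\subset U$. The Oka--Weil theorem \cite[Theorem 2.7.7]{Ho} states that a function holomorphic near $\widehat K$ is a uniform limit of polynomials on $\widehat K$. So holomorphic functions on a Runge set can be approximated by entire ones on its compact subsets. Hulls can equally be defined by entire functions, so these notions make sense on $G$. The second part of the next lemma is a form of Kallin's separation lemma \cite{Ka}.

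\begin{lem}\label{lem:runge}
\begin{enumerate}[label=(\roman*)]
\item An open subset of $\C$ with a connected unbounded complement is Runge. Finite intersections of Runge sets, and their preimages under entire maps, are Runge.
\item If a Runge set is a disjoint union of open sets $U_i$, and the sets $V_i$ are Runge, then $\bigcup_i(U_i\cap V_i)$ is Runge. In particular, any union of components of a Runge set is Runge.
\end{enumerate}
\end{lem}
\begin{proof}
In the plane, $\widehat K$ is the union of $K$ and the bounded components of its complement. For an entire map $\varphi$ we have $\varphi(\widehat K)\subset\widehat{\varphi(K)}$. These facts give (i).

For (ii), let $K\subset\bigcup_i(U_i\cap V_i)$ be compact and let $z\in\widehat K$. Then $z\in U_i$ for some $i$. For entire $f$, the function $f\mathbf 1_{U_i}$ is a uniform limit of polynomials on $\widehat K$, so $|f(z)|\le\sup_K|f\mathbf 1_{U_i}|$. Therefore $z\in\widehat{K\cap U_i}\subset V_i$.
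\end{proof}

\begin{defn}
A sequence of tilings $c_n:X\to\Lambda_n$ and Borel sets $E_n\subset X$, $n\geq 1$, is \textbf{admissible} if $\sum\mu(E_n)<\infty$, and for all $n$ and $y\in\Lambda_{n+1}$ there is a Runge set $U_y\subset G$ such that
\begin{enumerate}[label=($A_{\arabic*}$)]
\item the map $g\mapsto c_n(gy)$ is locally constant on $U_y$;
\item $B_{n+1}\kappa_{n+1}(x)\subset U_y$ whenever $c_{n+1}(x)=y$ and $x\notin E_n$.
\end{enumerate}
\end{defn}

The tiles of $c_n$ are called $n$-tiles. They need not be nested. We put $Z_n=\bigcup_{m\ge n}E_m$. Since balls are connected,
\begin{equation}\label{eq:inside}
x\notin E_n\quad\Longrightarrow\quad B_{n+1}x\ \text{ lies in one $n$-tile.}
\end{equation}

\section{The construction}

In this section we turn an admissible sequence into a measurably entire function. In \cite{DuS} injectivity is obtained by prescribing critical points. We will instead take all our approximants from a set that meets each orbit at most once.

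\begin{lem}\label{lem:cantor}
There are pairwise disjoint Cantor sets $D_i\subset\E(G)$ such that every non-empty open set contains one of them, and $(g,f)\mapsto T_gf$ is injective on $G\times\bigcup_i D_i$.
\end{lem}
\begin{proof}
The functions with a trivial stabilizer form a $G_\delta$ set, because $G\setminus\{e\}$ is $\sigma$-compact. To see that this set is dense, fix $f\in\E(G)$, distinct points $h_0,\dots,h_d\in G$, and a finite dimensional space $P$ of polynomials that interpolates arbitrary values at any $2d+2$ distinct points. Off the finitely many values $g=h_i^{-1}h_j$, the $d+1$ equations
$$(f+q)(h_ig)=(f+q)(h_i),\qquad 0\le i\le d,$$
define a submanifold of $G\times P$ of dimension $\dim P-1$. Its projection to $P$ is a null set. Each excluded $g\ne e$ can fix $f+q$ only for $q$ in an affine hyperplane. So $f+q$ has a trivial stabilizer for almost every $q\in P$.

Compact subsets of $\E(G)$ are nowhere dense. Hence the union of the orbits through a compact set is meagre, and the orbit relation, an $F_\sigma$ set with meagre sections, is meagre. Mycielski's theorem \cite[19.1]{K2} states that, given a meagre set and a meagre relation in a perfect Polish space, there is a Cantor set that avoids the set and has no two distinct points related. Apply it successively in each set of a countable base. At each step avoid the functions with a non-trivial stabilizer and the orbits through the earlier Cantor sets.
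\end{proof}

Fix an admissible sequence. A \textbf{marking of level $n$} consists of a Borel union $M_n$ of $n$-tiles and a piecewise entire map $\Psi_n$ over $c_n$.

\begin{prop}\label{prop:limit}
Given markings $(M_n,\Psi_n)$ with $\sum\mu(M_n)<\infty$, there is a separating measurably entire function $F$ with the following property. If $n\ge2$ and $x\in M_n\setminus\bigl(Z_n\cup\bigcup_{l>n}M_l\bigr)$, then $F_x$ is entire and $\|F_x-\Psi_n(x)\|_n\le 4\cdot 2^{-n}$.
\end{prop}
\begin{proof}
Fix Borel injections $\iota_i:X\to D_i$. We construct maps
$$\Phi_n(x)=T_{\kappa_n(x)}\phi_n(c_n(x)),\qquad \phi_n(y)=\iota_{i_n(y)}(y),$$
where $i_n:\Lambda_n\to\mathbb N$ is Borel. By Lemma \ref{lem:cantor}, every map of this form is injective. Start with $i_1\equiv1$ and $\eps_0=1$.

Suppose that $\Phi_n$ is defined. By Lusin's theorem it is continuous on a compact set $X_n\subset X\subset[0,1]$ with $\mu(X_n)>1-2^{-n}$. As $\|\cdot\|_1$ is a norm, there is $0<\eps_n\le\eps_{n-1}/2$ such that
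\begin{equation}\label{eq:sep}
x,x'\in X_n,\quad |x-x'|\ge1/n\quad\Longrightarrow\quad\|\Phi_n(x)-\Phi_n(x')\|_1>4\eps_n .
\end{equation}
We want $\Phi_{n+1}$ to satisfy
\begin{equation}\label{eq:step}
\begin{aligned}
\|\Phi_{n+1}(x)-\Psi_{n+1}(x)\|_{n+1}&\le\eps_n&&\text{for }x\in M_{n+1},\\
\|\Phi_{n+1}(x)-\Phi_n(x)\|_n&\le\eps_n&&\text{for }x\notin M_{n+1}\cup E_n .
\end{aligned}
\end{equation}
For $y\in\Lambda_{n+1}$, let $\V_y$ be the set of values of $\phi_{n+1}(y)$ for which \eqref{eq:step} holds on the tile with centre $y$. We claim that $\V_y$ has non-empty interior.

For a tile in $M_{n+1}$ this is clear, since $\kappa_{n+1}$ is bounded. For any other tile consider $v(g)=\Phi_n(gy)(e)$. By $(A_1)$, if $g$ and $g_0$ lie in one component of $U_y$, then $v(g)=\Phi_n(g_0y)(gg_0^{-1})$. So $v$ is holomorphic on $U_y$. By $(A_2)$,
$$v(k\kappa_{n+1}(x))=\Phi_n(x)(k)$$
for $k\in B_n$ and $x$ in the tile but outside $E_n$. These points $k\kappa_{n+1}(x)$ form a bounded set at distance at least $1$ from $G\setminus U_y$. On its closure, $v$ can be approximated within $\eps_n/2$ by an entire function. This proves the claim.

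It follows that the co-analytic sets $\{y:D_i\subset\V_y\}$ cover $\Lambda_{n+1}$. By Novikov's theorem \cite[28.5]{K2}, a countable co-analytic cover of a standard Borel space can be shrunk to a Borel partition. This defines $i_{n+1}$. (Approximants are selected in a similar way in \cite{SSW}.)

Let $F(x)=\lim_m\Phi_m(x)(e)$ where the limit exists, and $F(x)=0$ elsewhere. Suppose that $x\notin Z_n\cup\bigcup_{l>n}M_l$. By the Borel--Cantelli lemma, almost every $x$ satisfies this for all large $n$. By \eqref{eq:step}, the sequence $\Phi_m(x)$ converges in $\E(G)$. By \eqref{eq:inside}, for each $g$ we have $\Phi_m(gx)(e)=\Phi_m(x)(g)$ when $m$ is large. So the limit is $F_x$, and
$$\|F_x-\Phi_n(x)\|_n\le2\eps_n .$$
If also $x\in M_n$, then $\|F_x-\Psi_n(x)\|_n\le2\eps_n+\eps_{n-1}\le4\cdot2^{-n}$.

Finally, almost every point also lies in $X_n$ for all large $n$. If two such points have $F_x=F_{x'}$, then \eqref{eq:sep} gives $|x-x'|<1/n$ for all large $n$, so $x=x'$.
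\end{proof}

We fix a sequence $(p_n)$ in which every element of a countable dense subset of $\E(G)$ occurs infinitely often. Choose $\tau_n\in(0,\frac12)$ so that $\|T_kp_n-p_n\|_n\le2^{-n}$ for $|k|\le2\tau_n$. The \textbf{hitting set} of a marking of level $n$ is
$$H_n=\{x\in M_n\setminus Z_n:\ \|\Psi_n(x)-p_n\|_n\le2^{-n}\}.$$
By Proposition \ref{prop:limit}, for every non-empty open $\V\subset\E(G)$ there are infinitely many $n$ such that
\begin{equation}\label{eq:hit}
F_x\in\V\qquad\text{for all }x\in H_n\setminus\bigcup_{l>n}M_l .
\end{equation}
It remains to find admissible sequences, and markings whose hitting sets are visited often.

\section{Actions of Nilpotent Groups}

The goal of this section is the following theorem.

\begin{thm}\label{thm:nil}
Let $G\ne\{e\}$ be a simply connected nilpotent complex Lie group, for instance $\C^d$. Every free action of $G$ has a separating measurably entire function $F$ such that, for almost every $x$, the function $F_x$ is frequently hypercyclic for all $T_g$, $g\ne e$.
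\end{thm}

\subsection{Definitions and Preliminaries}

Let $s$ be the step of $G$. Choose a basis of its Lie algebra, with weights $w_i\in\{1,\dots,s\}$, so that the vectors of weight at least $k$ span the $k$-th term of the lower central series. Exponential coordinates identify $G$ with $\C^d$, and $g^t=tg$. For $L\ge1$ put
$$\delta_Lg=(L^{-w_i}g_i)_{i=1}^d,\qquad z*_Lz'=\delta_L\bigl(\delta_L^{-1}z\cdot\delta_L^{-1}z'\bigr).$$
For the additive group $\C^d$ we have $s=1$, $\delta_Lg=g/L$, and $*_L$ is addition. In general, the Baker--Campbell--Hausdorff formula shows that $*_L$ is a polynomial map of degree at most $s$, whose coefficients are bounded uniformly in $L\ge1$. We also use Guivarc'h's estimate \cite{Gu}
\begin{equation}\label{eq:box}
1+|g|\asymp1+\max_i|g_i|^{1/w_i}.
\end{equation}

We write $\|z\|$ for the Euclidean norm. The two facts above have the following consequences, for each $A\geq1$, with $C=C(A)$ independent of $L\ge1$.
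\begin{enumerate}[label=($G_{\arabic*}$)]
\item If $|g|\le AL$ then $\|\delta_Lg\|\le C$. If $\|\delta_Lg\|\le A$ then $|g|\le CL$.
\item If $|h|\le AL$, $|k|\le r$ and $1\le r\le L$, then $\|\delta_L(kh)-\delta_Lh\|\le Cr/L$.
\item A ball of radius $AL$ contains at most $C$ points of an $L$-net.
\end{enumerate}
For $(G_2)$ note that $\|\delta_Lk\|\le Cr/L$, and for $(G_3)$ that Haar measure is Lebesgue measure. From now on $C$ denotes constants that depend only on $G$, its metric and its coordinates.

Visits of a progression to a set $S\subset X$ will be measured by
$$\fr_g(x,S)=\sup_{N\ge1}\frac1N\,\#\{0\le j<N:\ g^jx\in S\}.$$
This quantity is countably subadditive in $S$.

\subsection{On Curved Walls}

Consider the polynomials
$$P_0(z)=\sum_{i=1}^dz_i^{(s+1)^i},\qquad P_j(z)=P_0(z)+z_j\quad(1\le j\le d).$$
None of them is constant on a non-constant polynomial curve $\gamma:\R\to\C^d$ of degree at most $s$. Indeed, let $\gamma_i$ be the last non-constant coordinate. The term $\gamma_i^{(s+1)^i}$ has degree at least $(s+1)^i$, while the other terms of $P_j\circ\gamma$ have degree at most $s(s+1)^{i-1}$.

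Let $L_n=2^n$. Since $z_j=P_j-P_0$, property $(G_1)$ gives constants $a$ and $A$ such that, for all $n$, the set
$$\Pi_n=\{g:\ |P_j(\delta_{L_n}g)|<a\ \text{ for }0\le j\le d\}$$
satisfies $B_{L_n}\subset\Pi_n\subset B_{AL_n}$. It also gives a constant $A'$ and polydiscs $\Omega_n$ with $B_{(2A+1)L_n}\subset\Omega_n\subset B_{A'L_n}$. Define
$$\Sigma=\bigcup_{m=0}^\infty\{\zeta\in\C:|\zeta-2am|=a\},\qquad W_n=\{g:\ P_j(\delta_{L_n}g)\in\Sigma\ \text{ for some }j\}.$$
The chain of circles $\Sigma$ is closed, connected and unbounded. By Lemma \ref{lem:runge}, the set $G\setminus W_n$ is Runge. Note that $\partial\Pi_n\subset W_n$.

Take an $L_n$-net $\Lambda_n$, and let $c_n(x)$ be the first $y\in\Lambda_n$ with $x\in\Pi_ny$. The \textbf{wall} of level $n$, and the two neighbourhoods of it that we need, are
$$\W_n=\bigl(W_n\cap B_{(2A'+A)L_n}\bigr)\Lambda_n,\qquad E_n=B_{n+1}\W_n,\qquad E_n^+=B_{n^3+3}\W_n .$$
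Put $Z_n^+=\bigcup_{m\ge n}E_m^+$, so that $B_2Z_n\subset Z_n^+$. Since $(\partial\Pi_n)\Lambda_n\subset\W_n$, a ball that misses $\W_n$ lies in one $n$-tile.

\begin{lem}\label{lem:wall}
There is $\alpha>0$ with the following property. Let $x\in X$, $g\ne e$, $1\le r\le L_n$, and $\ell=1/\|\delta_{L_n}g\|$. In any interval of length $\ell$, the times $t$ with $g^tx\in B_r\W_n$ have Lebesgue measure at most $C(r/L_n)^\alpha\ell$. Consequently $\mu(B_r\W_n)\le C(r/L_n)^\alpha$.
\end{lem}
\begin{proof}
Write $L=L_n$. We may assume that the interval is $[0,\ell]$, where $|g^t|\le CL$ by $(G_1)$. If $g^tx\in B_r\W_n$, then $x=hy$ for some $y\in\Lambda_n$ such that $g^th$ is within distance $r$ of $W_n\cap B_{(2A'+A)L}$. This forces $|h|\le CL$, so by $(G_3)$ at most $C$ points $y$ are involved. Fix one of them, and put
$$\gamma(t)=\delta_L(g^{t\ell}h)=(tv)*_L\delta_Lh,\qquad 0\le t\le1,$$
where $v=\ell\,\delta_Lg$ is a unit vector. This polynomial curve has degree at most $s$ and bounded coefficients. Moreover, $v=\gamma(1)*_L(-\gamma(0))$ and $0=\gamma(0)*_L(-\gamma(0))$, so $\|\gamma(1)-\gamma(0)\|\ge1/C$. Thus $\gamma$ belongs to a fixed compact family of non-constant curves.

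By $(G_1)$ and $(G_2)$, whenever $g^{t\ell}h$ is within distance $r$ of $W_n\cap B_{(2A'+A)L}$, one of the real polynomials
$$q(t)=|P_j(\gamma(t))-2am|^2-a^2,\qquad 0\le j\le d,\quad 0\le m\le C,$$
satisfies $|q(t)|\le Cr/L$. Each $q$ is non-constant, of degree at most $D=2s(s+1)^d$. By compactness, $\max_{[0,1]}|q|\ge1/C$. The Remez inequality \cite[Section 5.1]{BE} gives
$$\max_{[0,1]}|q|\le(4/|S|)^D\sup_S|q|$$
for every measurable $S\subset[0,1]$ of Lebesgue measure $|S|>0$. The first assertion follows, with $\alpha=1/D$. For the second, fix $g$ and integrate over $x$.
\end{proof}

\begin{lem}
The sequence $(c_n,E_n)$ is admissible.
\end{lem}
\begin{proof}
By Lemma \ref{lem:wall}, $\sum\mu(E_n)<\infty$. For $y\in\Lambda_{n+1}$ consider the finitely many $h$ with $hy\in\Lambda_n$ and $|h|\le(A'+A)L_n$. The set $U_y=\Omega_n\setminus\bigcup_hW_nh$ is Runge. For $g\in\Omega_n$, the centre $c_n(gy)$ is determined by which of the sets $\Pi_nh$ contain $g$. Their boundaries miss $U_y$, which gives $(A_1)$.

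If $c_{n+1}(x)=y$, then $B_{n+1}\kappa_{n+1}(x)\subset B_{(2A+1)L_n}\subset\Omega_n$. If $g\in\Omega_n\cap W_nh$, then $gy=(gh^{-1})(hy)\in\W_n$. For $x\notin E_n$ the ball $B_{n+1}x$ misses $\W_n$, and $(A_2)$ follows.
\end{proof}

\begin{lem}\label{lem:max}
For almost every $x$ the following holds for all $g\ne e$: $\fr_g(x,Z_n^+)\to0$ as $n\to\infty$.
\end{lem}
\begin{proof}
Let $\theta_n=n^{-2/\alpha}$. By Lemma \ref{lem:wall} and the Borel--Cantelli lemma, almost every $x$ satisfies $\dist(x,\W_n)>\theta_nL_n$ for all large $n$. This condition does not involve $g$. Fix such an $x$, then fix $g\ne e$, and let $n$ be large.

Suppose that $g^jx\in E_n^+$ for some $0\le j<N$. Then $|g^j|\ge\theta_nL_n/2$. By \eqref{eq:box}, $j|g_i|\ge(\theta_nL_n/C)^{w_i}$ for some $i$. With $\ell$ as in Lemma \ref{lem:wall}, this gives $\ell\le C\theta_n^{-s}N$.

For each such $j$, the arc $\{g^tx: j\le t\le j+1\}$ lies in $B_{2n^3}\W_n$. Covering $[0,N]$ by intervals of length $\ell$, we see that there are at most $C(2n^3/L_n)^\alpha(N+\ell)$ such $j$. Hence
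$$\fr_g(x,E_n^+)\le C\theta_n^{-s}(n^32^{-n})^\alpha,$$
and the right hand side is summable.
\end{proof}

\subsection{On Markings Met by Every Progression}

The next proof uses a union bound over a discretized family of progressions, as in random constructions of Danzer sets (see \cite{SW}).

\begin{lem}\label{lem:marknil}
For every $n$ and $\eta>0$ there are a marking $(M_n,\Psi_n)$, a Borel set $M_n'\supset M_n$ and an integer $N$ such that, for all $g\in\G_n$:
\begin{enumerate}[label=(\alph*)]
\item $\mu(M_n')\le\eta$, and $\fr_g(x,M_n)\le\eta$ for every $x\notin M_n'$;
\item for every $x\in X$, if at least half of the points $g^jx$, $0\le j<N$, are outside $Z_n^+$, then one of these $N$ points is in $H_n$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\tau=\tau_n$, and let $R=2AL_n$, which bounds the diameter of an $n$-tile. Since $g^j=jg$, for each $r$ there is $J(r)$ such that a ball of radius $r$ contains at most $J(r)$ terms of any progression $(g^jx)_j$ with $g\in\G_n$.

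Let $\Delta$ be a $\rho$-net, where $\rho\ge R$ will be chosen in Step 1. Let $b(x)$ be the first point of $\Delta$ within distance $\rho$ of $c_n(x)$. Then $b$ is constant on $n$-tiles, and $\dist(x,b(x))\le2\rho$. Fix a finite set $S\subset B_{2\rho}$ with $B_{2\rho}\subset B_\tau S$.

A Borel map $u:\Delta\to S$ defines a set of \emph{targets}
$$Y=\{u(y)y:\ y\in\Delta,\ b(u(y)y)=y\}.$$
Each $n$-tile contains at most one target. Let $M_n$ be the union of the tiles that contain one. On the tile of a target $z$ put $\Psi_n(kz)=T_kp_n$, and put $\Psi_n=0$ off $M_n$. This is a marking.

\medskip
\textbf{Step 1: the choice of $\rho$.} Let $r\le\rho$ and $g\in\G_n$. Any $\lceil\rho/n\rceil$ consecutive terms of $(g^jx)_j$ lie in a ball of radius $\rho$. By $(G_3)$, at most $C$ targets are within distance $r$ of this ball. Therefore, for all $k\geq1$,
\begin{equation}\label{eq:count}
\#\{0\le j<k:\ g^jx\in B_rY\}\le CJ(r)(1+nk/\rho).
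\end{equation}
Integrating over $x$ and letting $k\to\infty$, we get $\mu(B_rY)\le CJ(r)n/\rho$.

Now let $R<r\le\rho$. We have $M_n\subset B_RY$. If $x\notin B_rY$, then $g^jx\in M_n$ requires $j\ge(r-R)/n$. So \eqref{eq:count}, with $R$ in place of $r$, gives
$$\fr_g(x,M_n)\le CJ(R)\Bigl(\frac n{r-R}+\frac n\rho\Bigr).$$
Choose first $r$ and then $\rho$ large. Then (a) holds with $M_n'=B_rY$, whatever $u$ is.

\medskip
\textbf{Step 2: the choice of $u$.} Let $m\ge n$ be large, and put $N=m^2$. In this step, implied constants may depend on everything chosen so far, but not on $m$.

There is a set $\Gamma\subset\G_n\times B_{AL_m}$ with $e^{O(m)}$ elements such that every $(g,h)\in\G_n\times B_{AL_m}$ has a pair $(g',h')\in\Gamma$ with
\begin{equation}\label{eq:disc}
\bigl|(g^jh)\bigl((g')^jh'\bigr)^{-1}\bigr|\le\tau\qquad(0\le j<N).
\end{equation}
Indeed, the coordinates of this product are fixed polynomials in $j,g,h,g',h'$ that vanish when $(g,h)=(g',h')$, and all the variables are at most $e^{O(m)}$ in size. So a Euclidean mesh of size $e^{-O(m)}$ suffices.

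Fix $w\in\Lambda_m$, and consider the finite set $\Delta_w=\{y\in\Delta:c_m(y)=w\}$. For $(g',h')\in\Gamma$ put $x_j=(g')^jh'w$. Call an index $0\le j<N$ \emph{good} if $x_j\notin B_1Z_n$ and $b(x_j)\in\Delta_w$. We require the following of $u|_{\Delta_w}$.
\begin{enumerate}[label=($*$)]
\item Every pair in $\Gamma$ with at least $N/2$ good indices has a good index $j$ such that $\dist(x_j,u(y)y)\le\tau$, where $y=b(x_j)$.
\end{enumerate}
Choose the values of $u$ on $\Delta_w$ independently and uniformly in $S$. For a pair as in $(*)$, the good indices give at least $N/(2J(2\rho))$ different points $y=b(x_j)$. Each of them succeeds with probability at least $1/\#S$. So $(*)$ fails with probability at most
$$e^{O(m)}\Bigl(1-\frac1{\#S}\Bigr)^{m^2/(2J(2\rho))}.$$
This bound does not depend on $w$. Fix $m$ so that it is less than $1$ and $m^3\ge nN+2\rho$. On each $\Delta_w$ take the lexicographically first assignment satisfying $(*)$. The resulting map $u$ is Borel.

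\medskip
\textbf{Step 3: the proof of (b).} Let $x$ and $g$ satisfy the hypothesis of (b). One of the points $g^jx$ is outside $E_m^+$, so the ball of radius $m^3+3$ about it lies in one $m$-tile, with centre $w$, say. This ball contains everything within distance $2\rho+1$ of the points $g^jx$, $0\le j<N$. In particular $x=hw$ with $h\in B_{AL_m}$.

Take $(g',h')$ as in \eqref{eq:disc}. As $B_2Z_n\subset Z_n^+$, every $j$ with $g^jx\notin Z_n^+$ is good for this pair. So $(*)$ provides $j$ and $y$. Both $g^jx$ and $z=u(y)y$ are within distance $\tau$ of $x_j$. The ball $B_1x_j$ misses $Z_n$, and by \eqref{eq:inside} it lies in one $n$-tile. Hence $b(z)=b(x_j)=y$, and $z$ is the target of this tile. Since $g^jx=kz$ with $|k|\le2\tau$, we get $g^jx\in H_n$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:nil}}

\begin{proof}
Apply Lemma \ref{lem:marknil} for $n=1,2,\dots$ in turn. Denote the resulting integers by $N_n$, and use the parameters
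\begin{equation}\label{eq:eta}
\eta_n=\frac{2^{-n-2}}{\max(1,N_1,\dots,N_{n-1})},\qquad\text{so that}\qquad N_n\sum_{l>n}\eta_l\le2^{-n-2}.
\end{equation}
Let $F$ be given by Proposition \ref{prop:limit}. For almost every $x$, the function $F_x$ is entire, the conclusion of Lemma \ref{lem:max} holds, and $x$ lies in only finitely many of the sets $M_l'$. Fix such an $x$.

Let $g\ne e$, and let $\V$ be a non-empty open set. Choose $n$ satisfying \eqref{eq:hit}, and so large that $g\in\G_n$, $\fr_g(x,Z_n^+)\le\frac14$, and $x\notin M_l'$ for all $l>n$.

Split the indices $0\le j<kN_n$ into $k$ blocks of length $N_n$. At most $k/2$ blocks have more than half of their points $g^jx$ in $Z_n^+$. By (b), at least $k/2$ indices satisfy $g^jx\in H_n$. By (a) and \eqref{eq:eta}, at most $k/4$ indices satisfy $g^jx\in\bigcup_{l>n}M_l$. Therefore $T_g^jF_x=F_{g^jx}\in\V$ for at least $k/4$ indices $j<kN_n$. This holds for every $k$, so the visits to $\V$ have lower density at least $1/(4N_n)$.
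\end{proof}

\section{Actions of Solvable Groups}

For solvable groups we prove the same statement with the quantifiers in the other order. Proposition \ref{prop:no} will show that this change is unavoidable.

\begin{thm}\label{thm:solv}
Let $G\ne\{e\}$ be a simply connected solvable complex Lie group. Every free action of $G$ has a separating measurably entire function $F$ such that, for each $g\ne e$, almost every $F_x$ is frequently hypercyclic for $T_g$. In particular $F$ is dense.
\end{thm}

\subsection{On Runge Sets with Bounded Components}

The first lemma replaces the almost polynomially convex unions of cubes of \cite{GW}. What matters is that $K'$ does not depend on $\nu$.

\begin{lem}\label{lem:grid}
For every compact $K\subset G$ and $\eps>0$ there is a compact $K'\subset G$ with the following property. For every finite Borel measure $\nu$ on $G$ there is a Runge set $U$ such that $VV^{-1}\subset K'$ for each component $V$ of $U$, and $\nu\{g:Kg\not\subset U\}\le\eps\nu(G)$.
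\end{lem}
\begin{proof}
We use induction on the dimension, the trivial group being obvious. Assume that $e\in K$. Let $\chi$ and $a_t$ be as in Section 1, and let $G_1=\ker\chi$.

Take a square grid in $\C$ of large mesh, depending only on $K$ and $\eps$, and translate it uniformly at random. For each $g$, the set $\chi(Kg)=\chi(K)+\chi(g)$ lies in one open square with probability at least $1-\eps/2$. So for some translate this fails only on a set of $\nu$-measure at most $\eps\nu(G)/2$. Write the open squares of this translate as $Q+t_i$, with $Q$ centred at $0$. The sets $O_i=\chi^{-1}(Q+t_i)$ are disjoint and their union is Runge.

Define holomorphic maps $\psi_i:G\to G_1$ by
$$g=a_{\chi(g)-t_i}\,\psi_i(g)\,a_{t_i}.$$
If $g\in O_i$ and $t=\chi(g)-t_i$, then $\psi_i(kg)=a_{-t-\chi(k)}ka_t\,\psi_i(g)$. Hence $\psi_i(Kg)\subset K_1\psi_i(g)$, where
$$K_1=\{a_{-t-\chi(k)}ka_t:\ k\in K,\ t\in\overline Q\}$$
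is a compact subset of $G_1$ that depends on neither $i$ nor $\nu$.

Apply the induction hypothesis to $K_1$ and $\eps/2$. It gives a compact set $K_1'$, and Runge sets $V_i\subset G_1$ for the images of $\nu|_{O_i}$ under $\psi_i$. By Lemma \ref{lem:runge},
$$U=\bigcup_i\bigl(O_i\cap\psi_i^{-1}(V_i)\bigr)$$
is Runge. Adding the two losses gives $\nu\{g:Kg\not\subset U\}\le\eps\nu(G)$. Put $\mathcal Q=\{a_t:t\in\overline Q\}$. A component of $U$ lies in $\mathcal QV'a_{t_i}$ for some $i$ and some component $V'$ of $V_i$. So we may take $K'=\mathcal QK_1'\mathcal Q$.
\end{proof}

The next lemma is a familiar consequence of amenability (compare \cite{CFW}). We include a proof, which uses the coupling by exponential variables described in \cite{AS}.

\begin{lem}\label{lem:tiles}
For all $r,\eps>0$ there are a tiling and a Borel set $E$ with $\mu(E)\le\eps$, such that $B_rx$ lies in one tile for every $x\notin E$.
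\end{lem}
\begin{proof}
Let $\Lambda$ be a $1$-net, and let $\pi(x)$ be the first point of $\Lambda\cap B_1x$. Let $q$ bound the number of points of $\Lambda$ in a ball of radius $r+1$. Solvable groups are amenable, so Reiter's condition \cite{Gr} gives a compactly supported probability measure on $G$ that differs in norm by at most $\eps/q$ from its right translates by elements of $B_{r+2}$. For $y\in\Lambda$, let $m_y$ be its image under $h\mapsto\pi(hy)$. These measures are supported on $\Lambda\cap B_Ly$ for a fixed $L$, and $\|m_y-m_{y'}\|_{\ell^1}\le\eps/q$ when $\dist(y,y')\le r+2$.

Take a $(2L+r+2)$-colouring of $\Lambda$, and attach independent standard exponential variables to the colours. Let $\omega(v)$ be the variable attached to the colour of $v$. Let $\sigma(y)$ be the first $v$ in the support of $m_y$ that minimizes $\omega(v)/m_y(v)$.

Suppose that $\dist(y,y')\le r+2$, and put $m^-=\min(m_y,m_{y'})$ and $m^+=\max(m_y,m_{y'})$. The variables on the support of $m^+$ are independent. We have $\sigma(y)=\sigma(y')=v$ whenever $\omega(v)/m^-(v)<\omega(v')/m^+(v')$ for all $v'\ne v$. This event has probability at least $m^-(v)/\sum m^+$. Hence
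$$\mathbb P\bigl(\sigma(y)\ne\sigma(y')\bigr)\le1-\frac{\sum m^-}{\sum m^+}\le\frac\eps q .$$

Let $E$ be the set of $x$ for which $\sigma$ is not constant on $\Lambda\cap B_{r+1}x$. Each $x$ lies in $E$ with probability at most $\eps$. So $\mu(E)\le\eps$ for some outcome, and $\sigma\circ\pi$ is the required tiling.
\end{proof}

\begin{cor}\label{cor:adm}
Every free action of $G$ has an admissible sequence.
\end{cor}
\begin{proof}
Apply Lemma \ref{lem:grid} with $K=B_{n+1}$ and $\eps=2^{-n}$, and choose $r_n$ with $K'\subset B_{r_n}$. For each $n$, let $c_n$ and $E_n'$ be given by Lemma \ref{lem:tiles} for $r_n$ and $2^{-n}$. Now let $U^n$ be the Runge set that Lemma \ref{lem:grid} assigns to the distribution of $\kappa_{n+1}$, and put
$$E_n=E_n'\cup\{x:\ B_{n+1}\kappa_{n+1}(x)\not\subset U^n\}.$$
Then $\mu(E_n)\le2^{1-n}$.

For $y\in\Lambda_{n+1}$, let $U_y$ be the union of those components $V$ of $U^n$ for which $Vy$ lies in one $n$-tile. This set is Runge and satisfies $(A_1)$. If $c_{n+1}(x)=y$ and $x\notin E_n$, then $B_{n+1}\kappa_{n+1}(x)$ lies in a component $V$ of $U^n$. The set $Vy\subset B_{r_n}x$ lies in one $n$-tile, which gives $(A_2)$.
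\end{proof}

\subsection{The proof of Theorem \ref{thm:solv}}

Fix an admissible sequence. We begin with the markings.

\begin{lem}\label{lem:marksolv}
For every $n$ and $\eta\in(0,1)$ there are a marking $(M_n,\Psi_n)$ with $\mu(M_n)\le\eta$ and an integer $N$ such that, for all $g\in\G_n$,
$$\mu\{x:\ g^jx\notin H_n\text{ for all }0\le j<N\}\le2\mu(Z_n)+\eta .$$
\end{lem}
\begin{proof}
Let $\kappa_n$ take values in $B_L$. Partition $B_L$ into Borel sets $V_1,\dots,V_q$ of diameter at most $\tau_n$, and pick $v_i\in V_i$. A Borel map $u:\Lambda_n\to\{0,\dots,q\}$ defines a marking. We set $M_n=\{u\circ c_n\ne0\}$, put $\Psi_n(x)=T_{\kappa_n(x)v_i^{-1}}p_n$ when $u(c_n(x))=i\ne0$, and put $\Psi_n=0$ off $M_n$. Then $H_n$ contains
$$H^u=\{x\in M_n\setminus Z_n:\ \kappa_n(x)\in V_{u(c_n(x))}\}.$$

\textbf{Step 1: the choice of $N$.} Choose $k$ with $(1-\frac\eta{2q})^k<\frac\eta4$. For each $g\in\G_n$ there is an integer $t\geq 1$ with $|g^{it}|>2L$ for $1\le i\le4k$. This condition is open in $g$, so we may take $t\le t_0$ for a fixed $t_0$. Put $N=4kt_0$.

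Let $I$ be the set of $0\le j<N$ for which $g^jx$ lies in a given $n$-tile. The sets $I+it$, $0\le i<4k$, are disjoint subsets of $[0,2N)$, so $\#I\le N/(2k)$. By Markov's inequality, outside a set of $x$ of measure at most $2\mu(Z_n)$, at least half of the points $g^jx$, $0\le j<N$, avoid $Z_n$. The points that avoid $Z_n$ then lie in at least $k$ different tiles.

\medskip
\textbf{Step 2: reduction to finitely many $g$.} Let
$$\beta_u(g)=\mu\{x:\ g^jx\notin H^u\text{ for all }0\le j<N\}.$$
Fix a $(2L+1)$-colouring of $\Lambda_n$. Partition $X$ according to the colour of $c_n(x)$, the set $V_i$ that contains $\kappa_n(x)$, and whether $x\in Z_n$. If $|h|\le1$ and $x,hx$ lie in one atom of this finite partition, then they share a tile, so both or neither belong to $H^u$. The action is continuous in measure. Hence $\mu(H^u\triangle hH^u)\to0$ as $h\to e$, uniformly in $u$.

The functions $\beta_u$ are therefore equicontinuous on $\G_n$. So it is enough to achieve $\beta_u(g)\le2\mu(Z_n)+\eta/2$ on a certain finite subset of $\G_n$ that does not depend on $u$.

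\medskip
\textbf{Step 3: the choice of $u$.} Divide $[0,1]\supset\Lambda_n$ into $m$ equal intervals. Let $u$ be constant on each of them, with independent values, each non-zero value having probability $\eta/(2q)$. Then $\mathbb E\,\mu(M_n)=\eta/2$. The values of $u$ at finitely many given distinct centres are independent once $m$ is large. By Step 1 and Fatou's lemma,
$$\limsup_{m\to\infty}\mathbb E\,\beta_u(g)\le2\mu(Z_n)+\eta/4 .$$

Every orbit is null, since the action is free and $G$ has infinite Haar measure. So almost every pair $(x,x')$ lies in two different orbits. For such a pair, the events counted by $\beta_u(g)$ at $x$ and at $x'$ depend on disjoint finite sets of centres, and are independent for large $m$. By dominated convergence, the variance of $\beta_u(g)$ tends to $0$. The same is true of $\mu(M_n)$. For large $m$, Chebyshev's inequality yields a map $u$ that meets our finitely many requirements.
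\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:solv}]
Apply Lemma \ref{lem:marksolv} successively with the parameters \eqref{eq:eta}, and let $F$ be given by Proposition \ref{prop:limit}. Fix $g\ne e$ and a non-empty open set $\V$, and put $S=\{x:F_x\in\V\}$. By \eqref{eq:hit}, for infinitely many $n$,
$$\mu\{x:\ g^jx\notin S\text{ for all }j\ge0\}\le2\mu(Z_n)+\eta_n+N_n\sum_{l>n}\eta_l .$$
The right hand side tends to $0$, so almost every point visits $S$.

By the pointwise ergodic theorem, the visits have a limiting frequency almost everywhere. The $g$-invariant set where this frequency vanishes meets $S$ in a null set. Since almost every point visits $S$, that invariant set is null. Now let $\V$ run through a countable base.
\end{proof}

\section{Arbitrary Actions of Complex Lie Groups}

In this section $G$ is any connected complex Lie group, with Lie algebra $\g$, and actions need not be free. We write $S_f=\{g:T_gf=f\}$ for the stabilizer of $f\in\E(G)$. It is closed, and $S_{T_gf}=gS_fg^{-1}$.

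\subsection{On Stabilizers of Random Entire Functions}

\begin{thm}\label{thm:stab}
Let $\lambda$ be an ergodic invariant probability measure on $\E(G)$. There is a closed connected normal complex subgroup $N$, with $G/N$ simply connected and solvable, such that $S_f=N$ for $\lambda$-almost every $f$.
\end{thm}

Here $N=G$ is allowed. We need three lemmas. The first is a variant of Furstenberg's argument for the Borel density theorem \cite{Fu}, which was applied to random subgroups in \cite{ABB}.

\begin{lem}\label{lem:fixed}
Let $V$ be a finite dimensional holomorphic representation of $G$. Every invariant probability measure on $V$, or on the set of complex subspaces of $V$, is carried by the fixed points.
\end{lem}
\begin{proof}
The space $V$ and its Grassmannians embed equivariantly in projective spaces of representations, and $G$ is generated by finitely many complex one-parameter subgroups. So it suffices to treat a measure on a projective space that is invariant under $e^{tA}$, $t\in\C$.

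Almost every line $[v]$ is recurrent under both $e^A$ and $e^{iA}$. By the Jordan form, every limit point of $[e^{nA}v]$ as $n\to+\infty$ is spanned by a sum of eigenvectors of $A$ whose eigenvalues have the same real part. So $v$ is such a sum. The same argument for $iA$ shows that the imaginary parts agree as well. Thus $v$ is an eigenvector.
\end{proof}

For $G=\C$ the next lemma is related to the results on periodic entire functions in \cite{SSW}.

\begin{lem}\label{lem:period}
Let $\xi\in\g$, and let $\lambda$ be a probability measure on $\E(G)$ that is invariant under $\exp(\C\xi)$. For $\lambda$-almost every $f$, if $\exp\xi\in S_f$ then $\exp(\C\xi)\subset S_f$.
\end{lem}
\begin{proof}
The set $\{f:\exp\xi\in S_f\}$ is invariant under $\exp(\C\xi)$. On this set, for $h\in G$, expand
$$f(h\exp t\xi)=\sum_{k\in\mathbb Z}b_{k,h}(f)e^{2\pi ikt},\qquad t\in\C.$$
Translation by $\exp(i\xi)$ multiplies $b_{k,h}$ by $e^{-2\pi k}$. For $k\ne0$, a finite measure on $\C$ that is invariant under this dilation is carried by $0$. So almost surely $b_{k,h}(f)=0$ for all $k\ne0$ and all $h$ in a countable dense set.
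\end{proof}

\begin{lem}\label{lem:circle}
Suppose that $S_f$ is discrete almost surely for some invariant probability measure on $\E(G)$. Then $G$ is simply connected and solvable.
\end{lem}
\begin{proof}
If $\exp\xi=e$, Lemma \ref{lem:period} forces $\xi=0$. So $G$ has no circle subgroup. By the Cartan--Malcev--Iwasawa theorem \cite{Hoch}, $G$ retracts onto a maximal compact subgroup, which is connected and hence trivial. If $\g$ were not solvable, it would contain $\mathfrak{sl}_2(\C)$. The resulting homomorphism from $SL_2(\C)$ to $G$ would produce a circle subgroup.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
The Lie algebra of $S_f$ consists of the $\xi$ with $\frac d{dt}\big|_{t=0}T_{\exp t\xi}f=0$. It is a complex subspace of $\g$, and it depends on $f$ in a Borel and equivariant way. By Lemma \ref{lem:fixed} it is almost surely an ideal, and by ergodicity it is almost surely constant. So the identity component of $S_f$ is almost surely a fixed closed normal complex subgroup $N$.

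Passing to $G/N$, we may assume that $S_f$ is almost surely discrete. By Lemma \ref{lem:circle}, $G$ is now simply connected and solvable. We must show that $S_f=\{e\}$ almost surely. Suppose not. Then, by ergodicity, $S_f\ne\{e\}$ almost surely.

\medskip
\textbf{Step 1: an abelian normal subgroup that meets $S_f$.} The group $G$ has a faithful holomorphic representation $\varrho$ by matrices. Indeed, Ado's theorem gives a faithful representation of $\g$. By Lie's theorem, $[\g,\g]$ acts in it by nilpotent matrices, so the corresponding representation of $G$ is faithful on $[G,G]=\exp[\g,\g]$. Add to it a faithful representation of the vector group $G/[G,G]$.

Let $A_f$ be the last non-trivial term of the derived series of $S_f$. It is abelian. The linear span of $\varrho(A_f)$ is a commutative algebra of matrices, and it is equivariant under conjugation. It is a Borel function of $f$, since the countable group $S_f$ has a Borel enumeration. By Lemma \ref{lem:fixed} and ergodicity, it is almost surely a fixed algebra $\mathcal A$, invariant under conjugation by $\varrho(G)$.

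Therefore $Q=\varrho^{-1}(\mathcal A)$ is a closed abelian normal subgroup, and it contains $A_f$ almost surely. Its Lie algebra $(d\varrho)^{-1}(\mathcal A)$ is complex. Let $Q^0$ be its identity component.

\medskip
\textbf{Step 2: $S_f\cap Q^0=\{e\}$ almost surely.} The Borel map $f\mapsto S_f\cap Q^0$, with values in the closed subsets of $Q^0$, is $Q^0$-invariant. So it is almost surely constant on each ergodic component of $\lambda$ under $Q^0$. The exponential map of $Q^0$ is onto. If this constant group had a non-trivial element, Lemma \ref{lem:period}, applied to the component, would contradict the discreteness of $S_f$.

\medskip
\textbf{Step 3: a central period.} By Step 2, $S_f$ meets each of the countably many components of $Q$ in at most one point. Conjugation by the connected group $G$ preserves each component. By ergodicity, some fixed component other than $Q^0$ meets $S_f$ almost surely, in a point $\gamma(f)$, and $\gamma(T_gf)=g\gamma(f)g^{-1}$.

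Lemma \ref{lem:fixed}, applied to the distribution of $\varrho(\gamma(f))$, shows that $\gamma(f)$ is central. By ergodicity it is a constant $\gamma\ne e$. Then $\lambda$ descends to the quotient of $G$ by the discrete central subgroup $\langle\gamma\rangle$, and stabilizers there are still discrete. This quotient is not simply connected, contradicting Lemma \ref{lem:circle}.
\end{proof}

\begin{cor}\label{cor:class}
Let a connected complex Lie group $G$ act ergodically.
\begin{enumerate}[label=(\roman*)]
\item The action is isomorphic to an invariant measure on $\E(G)$ if and only if it is a free action of a simply connected solvable quotient of $G$ by a closed normal complex subgroup.
\item The action has a measurably entire function that is not almost everywhere constant if and only if it has a factor which is a free action of a non-trivial quotient of this kind.
\end{enumerate}
\end{cor}
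\begin{proof}
For necessity, apply Theorem \ref{thm:stab} to the given measure, or to the distribution of $F_x$. For sufficiency, apply Theorem \ref{thm:solv} to the quotient group and pull the function back. An ergodic action of the trivial quotient is a single point, and is realized by a constant function.
\end{proof}

For $G=\C^d$, the quotients in question are those by complex linear subspaces. For semisimple $G$, every invariant probability measure on $\E(G)$ is carried by the constants. For the action on $G/\Gamma$, with $\Gamma$ a lattice, we recover the known fact that this manifold has no non-constant holomorphic functions (see \cite{Wi}).

\subsection{On Groups that are not Nilpotent}

The following obstruction concerns single functions and involves no measure. The nested intervals are akin to the obstructions for lacunary sequences of translations in \cite{CTV,Ba}.

\begin{prop}\label{prop:no}
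Suppose that $\E(G)$ separates points and $G$ is not nilpotent. Then no $f\in\E(G)$ is hypercyclic for all $T_g$, $g\ne e$.
\end{prop}
\begin{proof}
By Engel's theorem, some $\operatorname{ad}\xi$ has a non-zero eigenvalue. After rescaling $\xi$, we have $[\xi,\zeta]=(\log3)\zeta$ with $\zeta\ne0$. Put $a=\exp\xi$ and $u_t=\exp t\zeta$, so that $au_ta^{-1}=u_{3t}$.

Choose $p\in\E(G)$ such that $t\mapsto p(u_t)$ is not constant. The zeros of $p(u_t)-p(e)$ are isolated. So, after rescaling $\zeta$ and $p$, we have $|p(u_t)-p(e)|\ge2$ for $1\le t\le3$. Consider the non-empty open set
$$\V=\{\varphi\in\E(G):\ |\varphi(u_t)-p(u_t)|<1\ \text{ for }0\le t\le3\}.$$
For $1\le t\le3$, the functions $\varphi$ and $T_{u_t}\varphi$ cannot both lie in $\V$. Otherwise $\varphi(u_t)$ would be at distance less than $1$ from both $p(u_t)$ and $p(e)$.

Given $f$, we construct closed intervals $[0,3]=I_{-1}\supset I_0\supset I_1\supset\cdots$, with $I_j$ of length $3^{-j}$, such that $T_{a^ju_t}f\notin\V$ for $t\in I_j$ and $j\geq0$. If $t$ is in the left third of $I_{j-1}$ and $t'$ is in the right third, then
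$$a^ju_{t'}=u_{3^j(t'-t)}\,a^ju_t,\qquad 1\le3^j(t'-t)\le3 .$$
So one of these two thirds contains no $t$ with $T_{a^ju_t}f\in\V$, and we call it $I_j$.

Let $t\in\bigcap_j I_j$ and $g=u_{-t}au_t\ne e$. The sequence $T_g^jf=T_{u_{-t}}T_{a^ju_t}f$ never enters the open set $T_{u_{-t}}\V$.
\end{proof}

\subsection{The Main Theorem}

\begin{thm}\label{thm:main}
Let $G\ne\{e\}$ be a connected complex Lie group whose points are separated by $\E(G)$, and let $G$ act on a standard probability space $(X,\mu)$, preserving $\mu$.
\begin{enumerate}[label=(\Alph*)]
\item A measurably entire dense function exists if and only if the action is free and $G$ is simply connected and solvable. In that case there is a separating one such that, for each $g\ne e$, almost every $F_x$ is frequently hypercyclic for $T_g$.
\item A measurably entire function such that almost every $F_x$ is hypercyclic for all $T_g$, $g\ne e$, exists if and only if the action is free and $G$ is simply connected and nilpotent. In that case there is a separating one such that almost every $F_x$ is frequently hypercyclic for all $T_g$, $g\ne e$.
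\end{enumerate}
\end{thm}
\begin{proof}
The existence statements are Theorems \ref{thm:solv} and \ref{thm:nil}.

Conversely, let $F$ be measurably entire and dense. Almost every ergodic component of the distribution of $F_x$ is carried by functions with a dense orbit. Let $N$ be the subgroup that Theorem \ref{thm:stab} assigns to such a component. Being normal, $N$ fixes every point of a dense orbit, and hence all of $\E(G)$. Since $\E(G)$ separates points, $N=\{e\}$. So $G$ is simply connected and solvable, and almost every $F_x$ has a trivial stabilizer. The stabilizer of $x$ is contained in that of $F_x$, so the action is free. This proves (A).

The necessity in (B) follows from (A) and Proposition \ref{prop:no}.
\end{proof}

\begin{rmk}
The existence of a dense orbit is not enough for (A). On $G=\C\times\C^*$, the finite sums $\sum_k q_k(z)w^k$ with polynomial coefficients are dense. Runge's theorem, applied to each coefficient, shows that the translation action is topologically transitive, so dense orbits exist. By Theorem \ref{thm:main}, no invariant probability measure is carried by them. Thus the question of Dinh and Sibony has a negative answer on this group.
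\end{rmk}

\end{document}
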